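\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym,a4}

\newtheorem{De}{Definition}[section]
\newtheorem{Th}[De]{Theorem}
\newtheorem{Pro}[De]{Proposition}
\newtheorem{Le}[De]{Lemma}
\newtheorem{Co}[De]{Corollary}
\newtheorem{Ex}[De]{Example}
\newcommand{\qed}{\hfill$\Box$\medskip}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\length}{length}
\newcommand{\ot}{\otimes}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fM}{\mathfrak M}
\newcommand{\jac}{\mathsf j}

\begin{document}

\centerline{\large\bf Triple Cohomology of Lie--Rinehart Algebras}
\centerline{\large\bf beyond the Projective Case}
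\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract} {\footnotesize For a projective Lie--Rinehart algebra, triple cohomology is computed both by the Rinehart complex and by $\Ext$ over the enveloping algebra. We find the optimal hypothesis on the underlying module for the second description: its symmetric powers must have no higher derived functors. This admits all flat modules and an explicit class of modules of projective dimension one. We also prove that the first description holds for a finitely generated Lie--Rinehart algebra if and only if it is projective, and that this equivalence fails for countably generated ones.}

\smallskip
{\it A. M. S. Subject Class. (2020): 17B56, 17B35, 18G10, 13D02.}

\section{Introduction}

Let $L$ be a Lie--Rinehart algebra over a commutative algebra $A$ over a field $K$, let $U$ be its enveloping algebra, and let $M$ be an $L$-module. Rinehart \cite{Ri} studied the groups $\Ext^*_U(A,M)$ and the cohomology $H^*_{Rin}(L,M)$ of the complex of alternating $A$-multilinear forms. Casas, Ladra and Pirashvili \cite{CLP} constructed a third theory $H^*(A,L,M)$ and identified it with the triple cohomology of Barr and Beck \cite{BB}. There are natural maps
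$$H^*_{Rin}(L,M)\stackrel{\alpha}{\longrightarrow}H^*(A,L,M)
\stackrel{\beta}{\longleftarrow}\Ext^*_U(A,M).$$
By \cite{Ri} and the comparison theorem of \cite{CLP}, both are bijective when $L$ is a projective $A$-module. This hypothesis excludes most singular foliations and singular Poisson algebras. We determine how far it can be weakened. The answers for the two maps are quite different.

Let $L$ be finitely generated over $A$. We prove that \emph{$\alpha$ is bijective for all $M$ if and only if $L$ is projective} (Theorem \ref{alpha}). Nothing is assumed about $A$, the bracket, or the characteristic. For finitely presented $L$, the surjectivity of $\alpha$ in dimension two already forces projectivity. The equivalence is false without a finiteness condition, even over $K[t]$ (Example \ref{acyclic}).

Call an $A$-module \emph{Sym-acyclic} if the higher derived functors of all symmetric powers vanish on it. We prove that \emph{$\beta$ is bijective for every Lie--Rinehart structure on a module $L$ and all $M$ if and only if $L$ is Sym-acyclic} (Theorem \ref{beta}). In this case the Poincar\'e--Birkhoff--Witt (PBW) theorem holds too. Flat modules are Sym-acyclic. A finitely generated module over a Noetherian algebra is Sym-acyclic exactly when
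\begin{equation}\label{cond}
\pd_{A_\fp}L_\fp\le 1\quad\mbox{and}\quad
\dim_{k(\fp)}\Tor_1^A(L,k(\fp))\le\depth A_\fp
\end{equation}
for all primes $\fp$, where $k(\fp)$ is the residue field. For modules of projective dimension at most one over a Cohen--Macaulay algebra, we show that (\ref{cond}) is necessary for each individual bracket as well (Theorem \ref{fixed}). We do not know whether this last statement extends to all finitely generated modules over Noetherian algebras. As an application we settle the comparison problem for singular foliations on smooth affine surfaces and for logarithmic vector fields on smooth affine threefolds.

Non-projective Lie--Rinehart algebras have been studied through resolutions in \cite{LL,Nu}. The filtration argument for the sufficiency part of Theorem \ref{beta} is the one used by Nuiten \cite{Nu} to compare enveloping algebras of cofibrant dg Lie algebroids in characteristic zero. The PBW theorem is due to Higgins \cite{Hi} for flat Lie $A$-algebras and to Lambre, Ospel and Vanhaecke \cite{LOV} for a class of singular Poisson hypersurfaces. Bavula \cite{Ba} states it for all Poisson algebras. Acyclicity criteria for symmetric powers of finite free resolutions are due to Avramov \cite{Av} in length one and to Tchernev and Weyman \cite{TW} in general; our criterion does not presuppose finite projective dimension. We know of no earlier version of the necessity statements in Theorems \ref{alpha} and \ref{fixed}.

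\section{Preliminaries on Lie--Rinehart algebras}

Here we set up notation and state the results that we quote. Tensor products and symmetric, exterior and divided powers of $A$-modules are taken over $A$ unless another ring is indicated. Simplicial modules are also regarded as chain complexes.

\subsection{The enveloping algebra and the Rinehart complex}

A \emph{Lie--Rinehart algebra} over $A$ is an $A$-module $L$ which is a Lie $K$-algebra acting on $A$ by derivations, with $(aX)(b)=aX(b)$ and $[X,aY]=a[X,Y]+X(a)Y$. Its \emph{enveloping algebra} $U=U(L)$ is generated by the algebra $A$ and the Lie algebra $L$, subject to $a\cdot X=aX$ and $X\cdot a-a\cdot X=X(a)$. An \emph{$L$-module} is a left $U$-module. The number of factors from $L$ defines a filtration $U_{\le n}$, and there is a natural surjection $\Sym L\to\gr U$.

The groups $H^*_{Rin}(L,M)$ are the cohomology of $C^*_A(L,M)=\Hom_A(\Lambda^*L,M)$, with differential
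\begin{align*}
(\delta f)(X_1,\dots,X_n)={}&\sum_i(-1)^{i-1}X_if(\dots,\hat X_i,\dots)\\
&+\sum_{i<j}(-1)^{i+j}f([X_i,X_j],\dots,\hat X_i,\dots,\hat X_j,\dots).
\end{align*}
This complex equals $\Hom_U(V(L),M)$ for the standard complex $V(L)=U\ot\Lambda^*L$ of left $U$-modules.

\begin{Th}[{\cite[Sections 3, 4]{Ri}}]\label{rin}
If $L$ is $A$-projective, then $\Sym L\cong\gr U$, and $V(L)$ is a projective resolution of the $U$-module $A$.
\end{Th}

\subsection{The bicomplex and the comparison maps}

The bar construction $B$, with $B_p=A^{\ot_K(p+1)}\ot_KL$, is a simplicial Lie--Rinehart algebra. Each $B_p$ is $A$-free, and $B\to L$ is a weak equivalence. One defines $H^*(A,L,M)$ as the total cohomology of the bicomplex $C^q_A(B_p,M)$. The augmentation induces the maps $\alpha^n$.

\begin{Th}[{\cite[Theorem 3.1, Lemma 4.2, Theorem 4.3]{CLP}}]\label{clp}
{\rm i)} For $n\ge1$, the group $H^{n+1}(A,L,M)$ is the $n$-th triple cohomology of $L$.

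{\rm ii)} Short exact sequences of $L$-modules induce long exact sequences in $H^*(A,L,-)$.

{\rm iii)} The group $H^2(A,L,M)$ classifies the abelian extensions of $L$ by $M$, and $\alpha^2$ is the inclusion of those which split over $A$.

{\rm iv)} If $L$ is $A$-projective, then every $\alpha^n$ is bijective.
\end{Th}

Let $P$ be the total complex of the bicomplex
$$U\ot\Lambda^qB_p=U\ot_{U(B_p)}V_q(B_p).$$
It consists of free $U$-modules, $H_0(P)=A$, and $\Hom_U(P,M)$ computes $H^*(A,L,M)$. Lifting $P\to A$ to a projective resolution of $A$ defines $\beta$. For injective $M$ we have $H^n(A,L,M)=\Hom_U(H_n(P),M)$. Therefore
\begin{equation}\label{crit}
\beta\mbox{ is bijective for all }M\iff H_n(P)=0\mbox{ for all }n>0.
\end{equation}

\subsection{Stable ideals and presentations}\label{pres}

An ideal $I\subset A$ is \emph{stable} if $X(I)\subset I$ for all $X\in L$. Let $A'$ be a localization of $A$ or a quotient by a stable ideal. Then $L'=A'\ot L$ is a Lie--Rinehart algebra over $A'$, and $U(L')=A'\ot U$. For a localization one also has $\gr U(L')=A'\ot\gr U$. Every $L'$-module $M$ is an $L$-module, and
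\begin{equation}\label{change}
C^*_{A'}(L',M)=C^*_A(L,M).
\end{equation}

Suppose that $X_1,\dots,X_s$ generate the $A$-module $L$. Write $L=F/N$, where $F$ is free on $e_1,\dots,e_s$ and $e_i\mapsto X_i$. The \emph{coefficient ideal} $J$ is generated by the coordinates of the elements of $N$. Thus
$$N\subset JF,\qquad L/JL=F/JF,\qquad \Lambda^sL\cong A/J.$$
Choose $c_{ij}^k\in A$, alternating in $i,j$, with $[X_i,X_j]=\sum_kc_{ij}^kX_k$. Let $F$ act on $A$ through $L$, and extend $[e_i,e_j]=\sum_kc_{ij}^ke_k$ by the Leibniz rule to an alternating bracket on $F$. The map $F\to L$ preserves brackets. Hence $[F,N]\subset N$, and the Jacobiator
$$\jac(x,y,z)=[x,[y,z]]+[y,[z,x]]+[z,[x,y]]$$
takes values in $N$. It is alternating, and it is $A$-trilinear because the action on $A$ preserves brackets.

The ideal $J$ is stable. Indeed, if $n=\sum a_ke_k\in N$, then the $k$-th coordinate of $[e_i,n]\in N$ is $X_i(a_k)+\sum_ja_jc_{ij}^k$, so $X_i(a_k)\in J$.

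\section{Triple cohomology and the Rinehart complex}

In this section we prove the converse of Theorem \ref{clp} iv) for finitely generated $L$. The plan is to show that $J$ vanishes locally. Splitting of extensions gives $J=J^2$, which suffices if $J$ is finitely generated. In general, the top-dimensional cohomology shows that $J$ is finitely generated as a stable ideal, and this will be enough.

\subsection{Three lemmas on the coefficient ideal}

We keep the notation of Section \ref{pres}. The first lemma uses the cocycle defined by the Jacobiator, which is also the ternary bracket in \cite{LL}.

\begin{Le}\label{idem}
If every abelian extension of $L$ splits over $A$, then $N=JN$. In particular $J=J^2$.
\end{Le}

{\it Proof}. Put $\bar L=F/JF$, a free Lie--Rinehart algebra of rank $s$ as a module over $A/J$, and put $T=N/JN$. Since $N$ acts trivially on $A$, we have $[ax,n]=a[x,n]$ for $x\in F$ and $n\in N$. Together with the stability of $J$, this shows that the bracket induces an operation of $\bar L$ on $T$. It makes $T$ an $\bar L$-module, because $\jac(F,F,N)\subset\jac(F,F,JF)\subset JN$.

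The Jacobiator induces a cochain $\bar\jac\in C^3_{A/J}(\bar L,T)$. It is a cocycle, since every alternating bracket satisfies
$$\sum_{i=1}^4(-1)^{i-1}[x_i,\jac(\dots,\hat x_i,\dots)]
+\sum_{i<k}(-1)^{i+k}\jac([x_i,x_k],\dots,\hat x_i,\dots,\hat x_k,\dots)=0.$$
(On expanding, the twelve terms $[x,[y,[z,w]]]$ of the first sum cancel those of the second, and the remaining six terms cancel in pairs.)

Let $\iota:T\to M$ be an embedding into an injective $\bar L$-module. By Theorem \ref{rin}, $H^3_{Rin}(\bar L,M)=0$. So $\iota\bar\jac=-\delta\varphi$ for a $2$-cochain $\varphi$. Pull $\varphi$ and the action on $M$ back to $F$, and define on $F\oplus M$ the bracket
$$[(x,m),(y,m')]=([x,y],\,xm'-ym+\varphi(x,y)).$$
It satisfies the Leibniz rule, and its Jacobiator is $(\jac,\delta\varphi)$. This takes values in the submodule
$$\Delta=\{(n,-\iota\bar n)\mid n\in N\}.$$
Moreover $\Delta$ is an ideal, since $N$ acts trivially on $M$ and $\varphi(F,N)=0$. Hence $(F\oplus M)/\Delta$ is an abelian extension of $L$ by $M$.

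An $A$-linear retraction of this extension onto $M$ yields an $A$-linear map $F\to M$ whose restriction to $N$ is $n\mapsto\iota\bar n$. This restriction is zero, since $N\subset JF$ and $JM=0$. Thus $T=0$. \qed

\begin{Le}\label{top}
Assume that $s\ge1$, $\jac=0$, $N=[N,N]$ and $J=J^2$. If $H^s_{Rin}(L,-)$ preserves epimorphisms, then $J$ is principal.
\end{Le}

{\it Proof}. Now $F$ is a Lie--Rinehart algebra. Let $\omega=\Hom_A(\Lambda^sF,A)=A\theta$, where $\theta(e_1,\dots,e_s)=1$. This is a right $U(F)$-module, with $F$ acting by the negative of the Lie derivative; it is the dualizing module of Huebschmann \cite[Section 2]{Hu2}. Explicitly,
$$(a\theta)\cdot e_i=(at_i-X_i(a))\theta,\qquad t_i=\sum_kc_{ik}^k.$$
Elements of $N$ act $A$-linearly on $\omega$, hence by scalars. So $N=[N,N]$ acts by zero, and $\omega$ is a right $U$-module. It has the submodule $J\omega$, and $\theta\cdot(X_i-t_i)=0$.

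Evaluation at $(X_1,\dots,X_s)$ identifies $C^s_A(L,M)$ with $\{m\in M\mid Jm=0\}$, and all these cochains are cocycles. For $f\in C^{s-1}_A(L,M)$, the formula for $\delta$ gives
$$(\delta f)(X_1,\dots,X_s)=\sum_i(X_i-t_i)m_i,\qquad m_i=(-1)^{i-1}f(\dots,\hat X_i,\dots).$$
Since $J$ is stable, $JU$ is a two-sided ideal. Apply the hypothesis to $U\to U/JU$ and to the class of the cocycle $1\in U/JU$. We obtain $u\in U$ with
$$Ju=0,\qquad u-1\in JU+\sum_i(X_i-t_i)U.$$
The second relation gives $\theta\cdot u=b\theta$ with $b\in1+J$.

Let $u\in U_{\le n}$ and $a_0,\dots,a_n\in J$. The iterated commutator of $u$ with these $n+1$ elements of $A$ vanishes. Since $Ju=0$, it also equals $\pm ua_0\cdots a_n$. Hence $uJ=uJ^{n+1}=0$, and so $bJ\theta=\theta\cdot uJ=0$. Thus $bJ=0$, and $J$ is generated by $1-b$. \qed

The next lemma is a differential form of Nakayama's lemma, in the spirit of Posner's results on differentiably simple rings \cite{Po}.

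\begin{Le}\label{nak}
Suppose that $J=J^2$ and that $J$ is the smallest stable ideal containing a finite set $\Sigma$. Then $JA[1/a]=0$ for some $a\in1+J$.
\end{Le}

{\it Proof}. Let $J_m$ be the ideal generated by the elements $X_{i_1}\cdots X_{i_k}(f)$ with $f\in\Sigma$ and $k\le m$. It is finitely generated, $X_i(J_m)\subset J_{m+1}$, and $J=\bigcup J_m$. Since $J=J^2$, there is $c$ with $J_0\subset J_c^2$. The Leibniz rule then gives
$$J_m\subset\sum_{i+j=m}J_{c+i}J_{c+j}.$$
For $m=2c$, one of $i,j$ is at most $c$. Therefore $J_{2c}\subset JJ_{2c}$. By Nakayama's lemma, some $a\in1+J$ annihilates $J_{2c}$. The kernel of $A\to A[1/a]$ is stable and contains $\Sigma$, so it contains $J$. \qed

\subsection{Necessity of projectivity}

\begin{Th}\label{alpha}
Let $L$ be a Lie--Rinehart algebra generated by $r$ elements as an $A$-module. The following are equivalent:

{\rm i)} $L$ is a projective $A$-module;

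{\rm ii)} $\alpha^n$ is bijective for all $n$ and all $M$;

{\rm iii)} $\alpha^n$ is bijective for all $n\le r+1$ and all $M$.

\noindent If $L$ is finitely presented over $A$, they are also equivalent to:

{\rm iv)} $\alpha^2$ is surjective for all $M$; that is, every abelian extension of $L$ splits over $A$.
\end{Th}

{\it Proof}. We may assume $r\ge1$. The implications i)$\Rightarrow$ii)$\Rightarrow$iii)$\Rightarrow$iv) follow from Theorem \ref{clp}.

Condition iv) passes from $L$ to $L'=A'\ot L$, for $A'$ as in Section \ref{pres}. Indeed, the pullback to $L$ of an abelian extension $E\to L'$ splits over $A$. The resulting $A$-linear map $L\to E$ extends to an $A'$-linear section.

To prove i), it is enough to show that $L$ is free on a Zariski neighbourhood of each maximal ideal $\fp$. Put $s=\dim_{k(\fp)}L\ot k(\fp)\le r$. The case $s=0$ is clear. Otherwise choose $f\notin\fp$ such that $L_f$ is generated by $s$ elements. The coefficient ideal $J\subset A_f$ of this presentation lies in $\fp A_f$. Under iv), Lemma \ref{idem} gives $J=J^2$. If $L$ is finitely presented, then $J$ is finitely generated, so it vanishes near $\fp$. This proves iv)$\Rightarrow$i) in that case.

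Now assume iii). Let $A'$ be a quotient of $A_f$ by a stable ideal, and let $L'=A'\ot L$. For every $L'$-module $M$, equation (\ref{change}) and $\Lambda^{s+1}_{A'}L'=0$ give
$$H^s(A,L,M)\cong H^s_{Rin}(L',M),\qquad H^{s+1}(A,L,M)=0.$$
By the long exact sequence, $H^s_{Rin}(L',-)$ preserves epimorphisms. From now on we write $A$ and $L=F/N$ for $A_f$ and $L_f$.

Let $\fa_1\subset J$ be the smallest stable ideal containing the coordinates of the finitely many elements $\jac(e_i,e_j,e_k)$. Then $F_1=F/\fa_1F$ is a Lie--Rinehart algebra over $A/\fa_1$. The image $N_1$ of $N$ in $F_1$ is an ideal acting trivially on $A/\fa_1$. So $F_1/[N_1,N_1]$ is an abelian extension of $L/\fa_1L$. It splits, and hence $N_1/[N_1,N_1]$ is a finitely generated module.

Lift a finite set of its generators to $N$. Let $\fa\subset J$ be the smallest stable ideal containing $\fa_1$ and the coordinates of these lifts. Over $A/\fa$ the Jacobiator vanishes, the image of $N$ equals its own commutator, and the coefficient ideal $J/\fa$ is idempotent. By Lemma \ref{top}, $J/\fa$ is principal.

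It follows that $J$ is the smallest stable ideal containing some finite set. By Lemma \ref{nak}, $J$ vanishes after inverting an element $a\in1+J$. Since $a\notin\fp$, the module $L$ is free near $\fp$. \qed

\subsection{The role of the finiteness conditions}

\begin{Pro}\label{loc}
Let $A'$ be a localization of $A$ with $\pd_AA'\le1$, and let $\fg$ be a Lie $K$-algebra. Give $L=A'\ot_K\fg$ the $A'$-bilinear bracket and the trivial action on $A$. If $H_q(\fg,K)=0$ for all positive $q\in\{n-2,n-1\}$, then $\alpha^n$ is bijective for all $M$.
\end{Pro}

{\it Proof}. The module $L$ is flat, hence a filtered colimit of free modules. So $\Lambda^qB$ is a free resolution of $\Lambda^qL$, which equals $A'\ot_K\Lambda_K^q\fg$ for $q\ge1$. The bicomplex therefore has a spectral sequence with
$$E_1^{q,p}=\Ext^p_A(\Lambda^qL,M).$$
Its row $p=0$ is the Rinehart complex, and the rows $p\ge2$ vanish. We get exact sequences
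$$E_2^{n-2,1}\to H^n_{Rin}(L,M)\stackrel{\alpha^n}{\longrightarrow}H^n(A,L,M)\to E_2^{n-1,1}.$$

Let $M_0$ be the sum of the images of all $A$-linear maps $A'\to M$. It contains $LM$, so $L$ acts trivially on $M/M_0$. Since $M_0$ is a quotient of a free $A'$-module and $\pd_AA'\le1$, we have $\Ext_A^p(A',M_0)=0$ for $p\ge1$. Hence the row $p=1$ is unchanged on replacing $M$ by $M/M_0$.

For a trivial module, the differential of this row is induced by the Chevalley--Eilenberg boundary of $\fg$. Thus $E_2^{0,1}=0$, and for $q\ge1$
$$E_2^{q,1}\cong\Hom_K\bigl(H_q(\fg,K),\Ext^1_A(A',M)\bigr).$$
The result follows. \qed

\begin{Ex}\label{acyclic}{\rm
Let $\fg_n$ be the free Lie algebra on symbols $x_w$, $w\in\{0,1\}^n$. Let $\fg$ be the colimit along $x_w\mapsto[x_{w0},x_{w1}]$; this imitates a familiar perfect locally free group. Then $\fg\neq0$, since an iterated bracket of distinct free generators is nonzero. Homology commutes with filtered colimits, so $H_q(\fg,K)=0$ for all $q>0$.

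Take $A=K[t]$ and $L=K[t,t^{-1}]\ot_K\fg$. This is countably generated and not projective, yet $\alpha^n$ is bijective for all $n$ and $M$. For the zero bracket on the same module, $\alpha^2$ is not always surjective, because any nonsplit module extension is an abelian extension. So in general the bijectivity of $\alpha$ is not a property of the underlying module.}
\end{Ex}

\begin{Ex}{\rm
Let $K$ have characteristic zero and let $A$ be the algebra of eventually constant sequences in $K$. The ideal $I$ of finitely supported sequences is projective and is not a direct summand. The quotient $A/I=K$ is a localization of $A$. The Lie $A$-algebra $L=\mathfrak{sl}_2(A/I)$ has three generators and is not projective. Since $H_1$ and $H_2$ of $\mathfrak{sl}_2$ vanish, $\alpha^n$ is bijective for $n\le3$. Thus in Theorem \ref{alpha} one cannot replace $r+1$ by $r$ in iii), nor drop finite presentation for iv).}
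\end{Ex}

\section{Triple cohomology and the enveloping algebra}

We now turn to $\beta$, for which projectivity can be weakened considerably. We first describe the relevant class of modules.

\subsection{Sym-acyclic modules}

Let $E$ be a simplicial projective resolution of an $A$-module $L$. The modules $\pi_i\Sym^wE$ do not depend on $E$ \cite{DP}, they commute with localization, and $\pi_0\Sym^wE=\Sym^wL$.

\begin{De}{\rm
The module $L$ is \emph{Sym-acyclic} if $\pi_i\Sym^wE=0$ for all $i>0$ and all $w$.}
\end{De}

Taking $E=B$ shows that this class is closed under filtered colimits. So it contains all flat modules.

Write $K(W,n)$ for the simplicial module corresponding to a free module $W$ placed in degree $n$. We use the d\'ecalage formulas \cite[I.4.3.2.1]{Il}, in which $\Gamma$ denotes divided powers:
\begin{equation}\label{dec}
\begin{gathered}
\Sym^wK(W,1)\simeq K(\Lambda^wW,w),\qquad \Lambda^wK(W,1)\simeq K(\Gamma^wW,w),\\
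\Sym^wK(W,2)\simeq K(\Gamma^wW,2w).
\end{gathered}
\end{equation}

\begin{Pro}\label{noeth}
A finitely generated module $L$ over a Noetherian algebra $A$ is Sym-acyclic if and only if {\rm(\ref{cond})} holds for all primes $\fp$.
\end{Pro}

{\it Proof}. Suppose first that $A$ is local with residue field $k$, and that $L\ne0$. Let $E$ correspond to the minimal free resolution of $L$. Then
$$E\ot k=\bigoplus_iK(\Tor_i^A(L,k),i).$$
Let $x_1,\dots,x_r$ be a basis of $F=E_0$, and put $e=\dim_k\Tor^A_1(L,k)$. If $\pd L\le1$, then (\ref{dec}) gives
$$\pi_j(\Sym^wE\ot k)=\Sym_k^{w-j}(k^r)\ot_k\Lambda_k^j(k^e).$$
In that case $\Sym^wE$ is homotopy equivalent to a minimal complex of finite free modules of length $\min(w,e)$.

Assume that $L$ is Sym-acyclic. Regard $F$ as a constant simplicial submodule of $E$; it is a direct summand in each dimension. The Koszul complex $\Sym E\ot\Lambda^*F$ resolves $\Sym(E/F)$. Consequently $\pi_*\Sym(E/F)$ is the Koszul homology $H_*(x_1,\dots,x_r;\Sym L)$. This is a finitely generated graded module annihilated by the $x_i$, so it vanishes in large weights.

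Thus $\Sym^w(E/F)$ is acyclic for large $w$. Being a nonnegative complex of free modules, it remains acyclic after tensoring with $k$. If $\Tor_2^A(L,k)\ne0$, then $K(k,2)$ is a retract of $(E/F)\ot k$, which contradicts (\ref{dec}). Hence $\pd L\le1$. Now $\Sym^eL$ has a minimal free resolution of length $e$, and the Auslander--Buchsbaum formula gives $e\le\depth A$. Applying this to all localizations proves necessity.

Conversely, assume (\ref{cond}) for all primes, and suppose that $\pi_{>0}\Sym^wE\ne0$. Localize at a minimal prime of its support. We obtain a complex of finite free modules of length at most $\depth A_\fp$ whose higher homology is nonzero and of finite length. The acyclicity lemma \cite[Lemme 1.8]{PS} says that no such complex exists. \qed

\subsection{The comparison theorem}

\begin{Th}\label{beta}
For an arbitrary $A$-module $L$ the following are equivalent:

{\rm i)} $L$ is Sym-acyclic;

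{\rm ii)} for every Lie--Rinehart structure on $L$ and every $L$-module $M$, the map
$$\beta:\Ext^*_U(A,M)\to H^*(A,L,M)$$
is bijective;

{\rm iii)} $\beta$ is bijective for all $M$ when the bracket and the action on $A$ are zero.

\noindent Under these conditions $\Sym L\cong\gr U$ for every Lie--Rinehart structure on $L$.
\end{Th}

{\it Proof}. We will use the following consequence of the Eilenberg--Zilber theorem: tensoring with a dimensionwise free simplicial module preserves weak equivalences.

i)$\Rightarrow$ii). By Theorem \ref{rin}, the simplicial algebra $U(B)$ is filtered with associated graded object $\Sym B$. Induction on $n$ shows that $U_{\le n}(B)$ has no higher homotopy and that the sequences
$$0\to\pi_0U_{\le n-1}(B)\to\pi_0U_{\le n}(B)\to\Sym^nL\to0$$
are exact. Since $\pi_0B=L$, the presentation of the enveloping algebra gives $\pi_0U(B)=U$. Hence $\pi_0U_{\le n}(B)$ embeds in $U$, with image $U_{\le n}$. This proves that $\Sym L\cong\gr U$ and that $U(B)\to U$ is a weak equivalence.

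It follows that $U(B)\ot\Lambda^qB\to U\ot\Lambda^qB$ is a weak equivalence for each $q$. So the total complex of $V(B)$ is quasi-isomorphic to $P$. Each $V(B_p)$ resolves $A$, by Theorem \ref{rin}. Therefore $P$ resolves $A$, and (\ref{crit}) applies.

The implication ii)$\Rightarrow$iii) is clear.

iii)$\Rightarrow$i). Here $U=\Sym L$, and $P$ is graded by weight. For $w>0$ consider the map of Koszul bicomplexes
$$\Sym^{w-q}B\ot\Lambda^qB\longrightarrow\Sym^{w-q}L\ot\Lambda^qB,\qquad0\le q\le w.$$
The total complex of the source is acyclic because each $B_p$ is free. That of the target is acyclic by (\ref{crit}). By induction on $w$, the map is a weak equivalence on each column with $q>0$. Hence it is one on the column $q=0$, where it is $\Sym^wB\to\Sym^wL$. \qed

\subsection{The converse for a given bracket}

Theorem \ref{beta} leaves open whether a suitable bracket could cancel the higher homology of $P$, as a suitable bracket removed the obstruction to $\alpha$ in Example \ref{acyclic}. We exclude this in projective dimension one by an Euler characteristic argument.

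\begin{Th}\label{fixed}
Let $A$ be a Noetherian Cohen--Macaulay algebra. Let $L$ be a Lie--Rinehart algebra which is finitely generated and of projective dimension at most one over $A$. Then $\beta$ is bijective for all $M$ if and only if
$$\dim_{k(\fp)}\Tor_1^A(L,k(\fp))\le\dim A_\fp\quad\mbox{for all primes }\fp.$$
\end{Th}

{\it Proof}. Sufficiency follows from Proposition \ref{noeth} and Theorem \ref{beta}. Suppose that $P$ resolves $A$ but the inequality fails. Localize $A$, $L$, $B$ and $P$ at a prime which is minimal among those where it fails. Then $A$ is local, with maximal ideal $\fm$, residue field $k$ and dimension $d$. There is a minimal resolution
$$0\to A^e\to F\to L\to0,\qquad e>d,$$
and $L$ is Sym-acyclic at every prime other than $\fm$.

Let $E$ be the corresponding simplicial resolution. Put $R=\Sym F=A[x_1,\dots,x_r]$, and let $\ell_1,\dots,\ell_e\in\fm R$ be the linear forms given by the relations. Then $S=\Sym L=R/(\ell)$, and $G=\gr U$ is a quotient of $S$. The simplicial algebra $\Sym E$ is the bar construction computing $\Tor^{\Sym A^e}_*(R,A)$. Hence $\pi_i\Sym E$ is the Koszul homology $H_i(\ell;R)$.

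Let $Z$ be the kernel of $\Sym E\to G$. We have
$$\pi_0Z=\ker(S\to G),\qquad\pi_iZ=H_i(\ell;R)\quad(i>0).$$
These are finitely generated graded $R$-modules, and they vanish for $i>e$. By Theorem \ref{beta} they vanish at the primes of $A$ other than $\fm$, so they are annihilated by a power of $\fm$.

\smallskip
{\it Step 1. A nonzero Euler characteristic.} Put $\fM=\fm R$, a prime of height $d$. Suppose that a prime $\mathfrak P\subsetneq\fM$ contains $(\ell)$. Then $\mathfrak P\cap A\neq\fm$, so $H_{>0}(\ell;R_{\mathfrak P})=0$. Thus $\ell$ is a regular sequence of length $e>d$ in $R_{\mathfrak P}$, which is impossible. Therefore $S_\fM$ has finite length.

By Serre's theorem \cite[Theorem 4.7.6]{BH}, the Koszul complex on $e>d$ elements generating an ideal of finite colength in a $d$-dimensional local ring has Euler characteristic zero. Consequently
$$\sum_{i\ge0}(-1)^i\length(\pi_iZ)_\fM=-\gamma,\qquad\mbox{where }\gamma=\length G_\fM.$$
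We claim that $\gamma>0$. The coefficient ideal $J\subset\fm$ is stable, and $L/JL$ is free of rank $r$ over $A/J$. By Theorem \ref{rin}, $G$ maps onto $(A/J)[x_1,\dots,x_r]$, and hence onto $R/\fM$. This proves the claim.

Let $T$ be a finitely generated graded $R$-module annihilated by a power of $\fm$. Then $H_*(x_1,\dots,x_r;T)$ has finite length, and its Euler characteristic is $\length T_\fM$. Indeed, both numbers are additive in $T$. One may therefore reduce to graded $k[x_1,\dots,x_r]$-modules and, by taking a free resolution, to free ones.

Let $Y$ be the total complex of the Koszul complex $Z\ot\Lambda^*F$, and let $Y_a$ be its part of weight $a$. The spectral sequence with terms $H_j(x_1,\dots,x_r;\pi_iZ)$ shows that the total homology of $Y$ has finite length and that
\begin{equation}\label{chi}
\sum_a\chi(Y_a)=-\gamma\neq0.
\end{equation}
In particular, only finitely many $Y_a$ have nonzero homology.

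\smallskip
{\it Step 2. The graded pieces of $P$.} Filter $P$ by the subcomplexes
$$P_{\le w}=\bigoplus_qU_{\le w-q}\ot\Lambda^qB.$$
Then $\gr P$ is the total complex of $G\ot\Lambda^*B$ with the Koszul differential. It depends only on the simplicial $A$-module $B$ over $L$, so up to quasi-isomorphism we may replace $B$ by $E$. In the exact sequence
$$0\to Z\ot\Lambda^*E\to\Sym E\ot\Lambda^*E\to G\ot\Lambda^*E\to0$$
the middle term is acyclic in positive weights. Thus for $w>0$, the module $H_n(\gr_wP)$ is the weight $w$ part of $H_{n-1}(Z\ot\Lambda^*E)$.

Filter $Z\ot\Lambda^*E$ by the images of $Z\ot\Lambda^*F\ot\Lambda^{\le j}E$. The $j$-th quotient is $(Z\ot\Lambda^*F)\ot\Lambda^j(E/F)$, and $E/F=K(A^e,1)$. By (\ref{dec}) and the Eilenberg--Zilber theorem, its part of weight $w$ has the homology of $\binom{j+e-1}{e-1}$ copies of $Y_{w-j}$, shifted upwards by $2j$. (The exterior degree and the simplicial degree each contribute $j$.)

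Together with (\ref{chi}), this gives a constant $c$ such that for $w>0$:

(a) $H_n(\gr_wP)=0$ unless $|n-2w|\le c$;

(b) the total length of $H_*(\gr_wP)$ is finite and is $O(w^{e-1})$;

(c) $\chi(\gr_wP)\sim\gamma w^{e-1}/(e-1)!$ as $w\to\infty$.

\smallskip
{\it Step 3. The contradiction.} Put $D_w=P_{\le w}/P_{\le0}$. Summing (c) gives
$$\chi(D_w)\sim\gamma w^e/e!.$$
On the other hand, $P_{\le0}$ is the constant simplicial module $A$. Since $P$ resolves $A$, the quotient $P/P_{\le0}$ is acyclic. Hence $H_n(D_w)\cong H_{n+1}(P/P_{\le w})$.

Applying (a) to both sides shows that this module vanishes unless $2w+1-c\le n\le2w+c$. For each such $n$, only a bounded number of the complexes $\gr_vP$ with $v\le w$ have homology in degree $n$. By (b), the total length of $H_*(D_w)$ is $O(w^{e-1})$. This contradicts $\gamma>0$. \qed

\section{Vector fields and differential forms}

We finish with some geometric cases. If $A$ is of finite type over $K$, every Lie--Rinehart subalgebra of $\Der(A)$ is finitely presented. By Theorem \ref{alpha}, it is either projective or has an abelian extension which does not split over $A$. For $\beta$ we obtain the following.

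\begin{Co}
Let $A$ be a regular Noetherian domain and let $L$ be a finitely generated Lie--Rinehart algebra of rank $\rho$ over $A$. Assume that $\dim A\le1$, or that $\dim A=2$ and $L$ is torsion-free, or that $\dim A=3$ and $L$ is reflexive. Then $\beta$ is bijective for all $M$ if and only if, for every maximal ideal $\fm$, the module $L_\fm$ is generated by $\rho+\dim A_\fm$ elements.
\end{Co}

{\it Proof}. In each case $\pd L\le1$, and $L$ is free at all non-maximal primes. The minimal number of generators of $L_\fm$ is $\rho+\dim_{k(\fm)}\Tor_1^A(L,k(\fm))$. Now apply Theorem \ref{fixed}. \qed

For instance, the vector fields tangent to a reduced divisor in a smooth affine threefold form a reflexive module of rank three. Their triple cohomology is computed by the Rinehart complex exactly when the divisor is free. It is computed by $\Ext_U$ exactly when six vector fields suffice to generate the module locally.

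\begin{Ex}{\rm
Let $A=K[x,y]$, $\fm=(x,y)$ and $L_n=\fm^n\Der(A)$. This module has rank two and needs $2n+2$ generators at the origin. So $\alpha$ is bijective for all $M$ only for $n=0$, while $\beta$ is bijective for all $M$ exactly for $n\le1$.}
\end{Ex}

\begin{Ex}{\rm
Let $K$ have characteristic zero, and let $A=K[x_1,\dots,x_n]/(f)$ be reduced and equipped with a Poisson bracket. Then $\Omega^1_A$ is a Lie--Rinehart algebra \cite{Hu1}. It has a resolution $0\to A\to A^n\to\Omega^1_A\to0$ and is free at the minimal primes, so (\ref{cond}) holds. Therefore $H^*(A,\Omega_A^1,M)$ is the Poisson cohomology $\Ext^*_U(A,M)$ of \cite{Hu1}, whatever the singularities of $A$. The map $\alpha$ is bijective for all $M$ only if $A$ is smooth.}
\end{Ex}

\end{document}
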